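\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\mM}{\mathcal{M}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Widim}{Widim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ummdim}{\overline{\mdim}_{\mathrm M}}
\newcommand{\lmmdim}{\underline{\mdim}_{\mathrm M}}
\newcommand{\mmdim}{\mdim_{\mathrm M}}
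\newcommand{\madim}{\mdim_{\mathrm A}}

\begin{document}

\title[The least mean Assouad dimension]{The least mean Assouad dimension and universal Menger sponge systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean Assouad dimension, mean dimension, dynamical dimension, universal system, Menger sponge system, shift embedding.}
\subjclass[2020]{37B02, 37C45, 28A80, 54F45.}

\begin{abstract}
We prove that the mean dimension of a dynamical system with the marker property is the minimum of its mean Assouad dimension over all compatible metrics. An optimal metric is induced by an embedding into the shift on $([0,1]^k)^\Z$, for any $k$ larger than twice the mean dimension. The proof rests on a family of infinite dimensional fractals, which we call \textit{Menger sponge systems}. For every real $a\geq0$ we construct one whose mean dimension and mean Assouad dimension equal $a$, and we characterize its subsystems. They include all minimal systems of mean dimension less than $a$. In contrast, no system of mean dimension $a$ contains all minimal systems of mean dimension at most $a$.
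\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The dimensions of a compact metric space are ordered as follows:
\[
\text{topological}\ \leq\ \text{Hausdorff}\ \leq\ \text{upper Minkowski}\ \leq\ \text{Assouad}.
\]
Only the first is independent of the metric, and a change of metric can close all the gaps. For the Minkowski dimension this goes back to Pontrjagin and Schnirelmann \cite{PS32}. The strongest statement is due to Luukkainen \cite{Luu98}: the topological dimension is the minimum of the Assouad dimensions of compatible metrics. This circle of ideas is closely related to embedding theory. A compactum of dimension at most $n$ embeds into $[0,1]^{2n+1}$, and even into one fixed $n$-dimensional subset of this cube, the Menger compactum \cite{Men26,Lef31,Bes88}.

Mean dimension, due to Gromov \cite{Gro99} and Lindenstrauss and Weiss \cite{LW00}, is the dynamical counterpart of topological dimension, and metric mean dimension \cite{LW00} is that of Minkowski dimension. Improving on \cite{Lin99}, Lindenstrauss and Tsukamoto \cite{LT19} showed that every system with the marker property has a metric for which the two agree. Gutman, Qiao and Tsukamoto \cite{GT20,GQT19} embedded such a system into $([0,1]^k)^\Z$ whenever its mean dimension is below $k/2$, a threshold which is optimal by \cite{LT14}. Both theorems fail for general aperiodic systems, see \cite{LWW26} and \cite{DL25} respectively. They survive when mean dimension is replaced by the dynamical dimension $\dim(X,T)$ of Meyerovitch \cite{Mey26}, which equals mean dimension under the marker property. Namely, Gutman, Pessil and Wang \cite{GPW26} found a metric of upper metric mean dimension at most $\dim(X,T)$, and Shi \cite{Shi26} proved that $\dim(X,T)<k/2$ suffices for an embedding. The least metric mean dimension of an arbitrary system was determined by Liu, Wang and Wu \cite{LWW26}.

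Recently, Huo and \'Spiewak \cite{HS26} introduced the mean Assouad dimension. They computed it for some of the infinite dimensional fractals of Tsukamoto \cite{Tsu25}, and suggested that it should play a role in embedding theory. It controls the complexity of every Bowen ball between every pair of scales, with one constant for all of them. Already for full shifts it can be infinite while the metric mean dimension is zero (see \cite[Proposition 4.1]{HS26}), so the metrization theorems above give no bound for it.

\subsection{Results}
Our main result is the dynamical form of Luukkainen's theorem. For every system $(X,T)$ with the marker property, in particular for every infinite minimal system,
\[
\mdim(X,T)=\min_{d}\ \madim(X,T,d),
\]
where $d$ runs over the compatible metrics (Corollary \ref{cor: least}). Thus mean dimension is the topological invariant behind the mean Assouad dimension. More generally, every system with $\dim(X,T)<k/2$ embeds into $([0,1]^k)^\Z$ so that the image has mean Assouad dimension at most $\dim(X,T)$ in the standard metric (Theorem \ref{thm: least}). This one statement strengthens both the bounds on metric mean dimension in \cite{LT19,GPW26} and the existence of embeddings in \cite{GT20,Shi26}. Its proof uses none of these results.

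The embeddings take values in explicit subshifts, the Menger sponge systems. For every real $a\geq 0$ and every integer $k>2a$ we define such a system $\mM_{k,a}\subset([0,1]^k)^\Z$. Its mean dimension and its mean Assouad dimension equal $a$, and we give a necessary and sufficient condition for embedding into it (Theorem \ref{thm: universal}). In particular it contains every system with $\dim(X,T)<a$. A cubical shift has twice the dimension of the systems which it is guaranteed to contain. Here nothing is lost, as in Krieger's embedding theorem for entropy \cite{Kri82}. Finally, the strict inequality is unavoidable, whatever target of mean dimension $a$ one chooses (Theorem \ref{thm: critical}).

The idea of pushing a map into skeleta of finer and finer grids comes from the classical theory of Menger compacta. In the dynamical setting one must keep the map close to these skeleta along all orbit segments and at every scale, while making it injective. We use a separate scale for each member of a finite family of sliding block codes, and arrange that the length of the orbit segments involved does not grow while the family is processed. The staircase maps which make this possible are a variant of the Ostrand--Kolmogorov and brickwall covers used by Levin \cite{Lev23} and Meyerovitch \cite{Mey26}. The codes come from the usual random coding argument.

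\subsection{Organization of the paper}
Section \ref{sec: def} recalls the dimensions that we use. Section \ref{sec: rounding} collects three ways of rounding a continuous map to a grid. In Section \ref{sec: sponges} we define the Menger sponge systems, state the main theorems, calculate the dimensions of the sponges and construct the embeddings. Section \ref{sec: sharp} discusses the sharpness of the assumptions.

\section{Mean dimensions and dynamical dimension}\label{sec: def}

A \textbf{topological dynamical system} (\textit{TDS}) is a pair $(X,T)$, where $X$ is a non-empty compact metrizable space and $T$ is a homeomorphism of $X$. Embeddings of systems are continuous, injective and equivariant. We write $|\cdot|$ for the maximum norm on $\R^D$ and $\|\cdot\|_\infty$ for the corresponding uniform norm of maps. The letter $I$ always denotes a finite interval in $\Z$, and $|I|$ is its cardinality. The \textbf{cubical shift} $([0,1]^k)^\Z$ carries the left shift $\sigma$ and the metric
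\[
\dd(z,z')=\sum_{n\in\Z}2^{-|n|}|z_n-z_n'|.
\]
A continuous map $f:X\to[0,1]^k$ induces the equivariant map $f^\Z(x)=(f(T^nx))_{n\in\Z}$.

\subsection{Metric mean dimension and mean Assouad dimension}
Let $d$ be a compatible metric on $X$ and put $d_M(x,y)=\max_{0\leq n<M}d(T^nx,T^ny)$. Let $N_d(K,\eps)$ be the least number of open sets of diameter at most $\eps$ needed to cover $K$, and let $B_d(x,r)$ be the closed ball. The \textbf{upper} and \textbf{lower metric mean dimensions} $\ummdim(X,T,d)$ and $\lmmdim(X,T,d)$ are the upper and lower limits, as $\eps\to0$, of
\[
\lim_{M\to\infty}\frac{\log N_{d_M}(X,\eps)}{M\log(1/\eps)}.
\]
When they agree we write $\mmdim(X,T,d)$. Following \cite{HS26}, for $0<\rho<r$ put
\[
S(X,r,\rho)=\lim_{M\to\infty}\frac1M\sup_{x\in X}\log N_{d_M}(B_{d_M}(x,r),\rho),
\]
and define the \textbf{mean Assouad dimension} by
\[
\madim(X,T,d)=\inf\Big\{s>0:\ \underset{C>0}{\exists}\ \underset{0<\rho<r}{\forall}\ e^{S(X,r,\rho)}\leq C(r/\rho)^s\Big\}.
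\]
Restricting to $r<1$ and $\rho=r^{1/\theta}$, where $\theta\in(0,1)$, gives the \textbf{mean Assouad spectrum} $\madim^\theta(X,T,d)$. None of these quantities increases on passing to a subsystem.

\subsection{Mean dimension and dynamical dimension}
Let $\Widim_\eps(X,d)$ be the least dimension of a finite polyhedron admitting a continuous map from $X$ with all fibres of diameter less than $\eps$. The \textbf{mean dimension} is
\[
\mdim(X,T)=\sup_{\eps>0}\lim_{M\to\infty}\frac{\Widim_\eps(X,d_M)}{M}.
\]
By Lebesgue's covering theorem (see \cite[Lemma 3.2]{LW00}),
\begin{equation}\label{eq: cube}
\Widim_\eps([0,1]^D,|\cdot|)=D\quad\text{for }0<\eps<1.
\end{equation}
By \cite[Theorem 4.2]{LW00} and \cite[Proposition 3.2]{HS26}, for all $d$ and $\theta$,
\begin{equation}\label{eq: chain}
\begin{split}
\mdim(X,T)&\leq\lmmdim(X,T,d)\leq\ummdim(X,T,d)\\
&\leq\madim^\theta(X,T,d)\leq\madim(X,T,d).
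\end{split}
\end{equation}

All covers below are finite and open. For a cover $\beta$ put $\ord(\beta,x)=\#\{V\in\beta:x\in V\}-1$. The \textbf{dynamical dimension} \cite{Mey26} is
\[
\dim(X,T)=\sup_{\alpha}\ \inf_{\beta\text{ refines }\alpha}\ \sup_{\mu}\int\ord(\beta,x)\,d\mu(x),
\]
where $\alpha,\beta$ are covers and $\mu$ runs over the invariant Borel probability measures. The system has the \textbf{marker property} if for every $N$ there is an open set $U$ with $U\cap T^nU=\emptyset$ for $0<n<N$ and $\bigcup_{n\in\Z}T^nU=X$. Infinite minimal systems and their extensions have this property. By \cite[Theorems 9.1 and 9.2]{Mey26},
\begin{equation}\label{eq: mey}
\mdim(X,T)\leq\dim(X,T),\quad\text{with equality under the marker property.}
\end{equation}

\subsection{A refinement of dynamical dimension}
Let $b\geq0$. We call $(X,T)$ \textbf{$b$-bounded} if every cover has a refinement $\beta$ for which there is $s\in\N$ with
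\begin{equation}\label{eq: bounded}
\sum_{n\in I}\ord(\beta,T^nx)\leq b|I|+s\quad\text{for all }x\in X\text{ and all }I.
\end{equation}
For the identity map this says that the topological dimension of $X$ is at most $b$. The property passes to a subsystem $Y$: extend a cover of $Y$ to open subsets of $X$, add $X\setminus Y$, refine, and restrict to $Y$. The following standard argument also appears in \cite[Section 3]{Shi26}.

\begin{lem}\label{lem: bounded}
If $\dim(X,T)<b$, then $(X,T)$ is $b$-bounded. If $(X,T)$ is $b$-bounded, then $\dim(X,T)\leq b$.
\end{lem}
\begin{proof}
For the second statement, integrate \eqref{eq: bounded}, divide by $|I|$ and let $|I|\to\infty$. For the first, refine a given cover to $\beta'=\{V_1',\dots,V_m'\}$ with $\sup_\mu\int\ord(\beta',x)\,d\mu<b$, and choose a cover $\beta=\{V_1,\dots,V_m\}$ with $\overline{V_i}\subset V_i'$. The function $\delta=\sum_i\mathbf 1_{\overline{V_i}}-1$ is upper semicontinuous, and $\ord(\beta,\cdot)\leq\delta\leq\ord(\beta',\cdot)$. There is $N$ such that $\sum_{0\leq n<N}\delta(T^nx)\leq bN$ for all $x$. Otherwise a weak$^*$ limit of the empirical measures of longer and longer orbit segments violating this bound would be an invariant measure with $\int\delta\,d\mu\geq b$. Cutting $I$ into blocks of length $N$ and a remainder gives \eqref{eq: bounded} with $s=Nm$.
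\end{proof}

\section{Basic properties of rounding}\label{sec: rounding}

For $q\in\N$, the \textbf{cells} of the $q$-grid in $\R^D$ are the closed cubes of side $1/q$ with vertices in $q^{-1}\Z^D$, together with their faces. For $u\in\R^D$ put
\[
C_q(u)=\prod_{c=1}^D\Big[\frac{\lfloor qu_c\rfloor}{q},\frac{\lceil qu_c\rceil}{q}\Big],\qquad \nu_q(u)=\#\{c:u_c\notin q^{-1}\Z\}.
\]
Thus $C_q(u)$ is the smallest cell containing $u$, and $\nu_q(u)$ is its dimension. If $v\in C_q(u)$, then
\begin{equation}\label{eq: cell}
C_q(v)\subset C_q(u),\qquad|v-u|\leq1/q,\qquad v_c=u_c\ \text{ whenever }u_c\in q^{-1}\Z.
\end{equation}

Let $\chi=\chi_q:\R\to\R$ equal $m/q$ on $[(m-\frac14)/q,(m+\frac14)/q]$ for each $m\in\Z$, and be affine in between. We apply it to vectors coordinatewise. It is $2$-Lipschitz, and
\begin{equation}\label{eq: chi}
|u-u'|\leq\frac1{4q}\quad\Longrightarrow\quad\chi(u')\in C_q(u).
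\end{equation}

\subsection{Rounding on a complex}
The first lemma is a form of cellular approximation.

\begin{lem}\label{lem: cellular}
Let $P$ be a finite simplicial or cubical complex. Let $\Psi:P\to\R^D$ be continuous and map each closed cell to a set of diameter at most $1/(4q)$. Then there is a continuous $\widehat\Psi:P\to\R^D$ such that for every closed cell $\tau$ and every $p\in\tau$,
\[
\widehat\Psi(p)\in C_q(\Psi(p))\quad\text{and}\quad\nu_q(\widehat\Psi(p))\leq\dim\tau.
\]
\end{lem}
\begin{proof}
By \eqref{eq: chi}, $\chi(\Psi(\tau))\subset C_q(\Psi(p))$ for every $p\in\tau$. Hence there is a smallest grid cell $K_\tau$ containing $\chi(\Psi(\tau))$, and $K_\tau\subset C_q(\Psi(p))$ for every $p\in\tau$. Also $K_{\tau'}\subset K_\tau$ when $\tau'\subset\tau$. We define $\widehat\Psi$ by induction over the skeleta of $P$, so that each $m$-dimensional cell $\tau$ is mapped into the $m$-skeleton of $K_\tau$. For $m=0$ choose a vertex of $K_\tau$. For $m\geq1$ the boundary of $\tau$ is already mapped into this skeleton. The map extends over $\tau$ because the $m$-skeleton of a cube is $(m-1)$-connected.
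\end{proof}

\subsection{Rounding along orbits}
We call a continuous map $h:X\to\R^D$ \textbf{$(q,b,s)$-thin} if
\[
\sum_{n\in I}\nu_q(h(T^nx))\leq b|I|+s\quad\text{for all }x\in X\text{ and all }I.
\]
The property is preserved if we increase $b$ or $s$, or replace $q$ by a multiple.

\begin{lem}\label{lem: orbit rounding}
Let $(X,T)$ be $b$-bounded, let $h:X\to\R^D$ be continuous and let $q\in\N$. Then there are $s\in\N$ and a $(q,b,s)$-thin map $h'$ with $h'(x)\in C_q(h(x))$ for all $x$.
\end{lem}
\begin{proof}
Choose a cover $\beta$ by non-empty sets which satisfies \eqref{eq: bounded} and is so fine that each $h(V)$, $V\in\beta$, has diameter at most $1/(16q)$. Let $P$ be its nerve, and let $\pi:X\to P$ be given by a partition of unity subordinate to $\beta$. Then $\pi(x)$ lies in the simplex spanned by the sets containing $x$, which has dimension $\ord(\beta,x)$.

Pick $x_V\in V$, and let $\Psi:P\to\R^D$ be affine on simplices and send the vertex $V$ to $\chi(h(x_V))$. The image of each simplex has diameter at most $1/(4q)$. By \eqref{eq: chi} and convexity, $\Psi(\pi(x))\in C_q(h(x))$. So Lemma \ref{lem: cellular} gives a map $h'=\widehat\Psi\circ\pi$ with $h'(x)\in C_q(h(x))$ and $\nu_q(h'(x))\leq\ord(\beta,x)$.
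\end{proof}

\subsection{Rounding a sliding block code}
Let $m\in\N$, and let $W\subset(0,1)$ be a non-empty open interval. Split off pairwise disjoint non-empty open subintervals $W_r\subset W$, where $r$ runs over a finite index set. Let $\vartheta_r:[0,1]\to[0,1]$ be continuous, equal to $0$ to the left of $W_r$ and to $1$ to the right of it. The \textbf{staircases} $\zeta_r:[0,1]\to[0,1]$ are defined by
\[
\zeta_r\Big(\frac{i+t}{m}\Big)=\frac{i+\vartheta_r(t)}{m}\qquad(i=0,\dots,m-1,\ t\in[0,1]).
\]
Let $E_r$ be the set of $t\in[0,1]$ such that the fractional part of $mt$ lies in $W_r$. The sets $E_r$ are pairwise disjoint and miss $m^{-1}\Z$, the maps $\zeta_r$ are continuous, and
\begin{equation}\label{eq: stair}
\zeta_r(t)\in C_m(t)\ \text{ for all }t,\qquad\zeta_r(t)\in m^{-1}\Z\ \text{ for }t\notin E_r.
\end{equation}

Fix $k,R,p,q\in\N$, and index the coordinates of $[0,1]^R$ by $r=0,\dots,R-1$. We call a continuous map $\Phi:[0,1]^k\times[0,1]^R\to\R^k$ \textbf{$(p,q)$-tame} if there are pairwise disjoint sets $E_0,\dots,E_{R-1}\subset[0,1]\setminus q^{-1}\Z$ such that
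\[
\nu_p(\Phi(u,v))\leq\nu_q(u)+\#\{r:v_r\in E_r\}\quad\text{for all }(u,v).
\]
In our application $v$ is a window sliding along a sequence. Each term of the sequence is then seen in $R$ windows, but by disjointness it is counted at most once.

\begin{lem}\label{lem: tame}
For every continuous $\Psi:[0,1]^k\times[0,1]^R\to\R^k$ there is a $(p,q)$-tame map $\Phi$ with $\|\Phi-\Psi\|_\infty\leq2/p$.
\end{lem}
\begin{proof}
Choose a multiple $m$ of $q$ such that $\Psi$ maps each cell of the $m$-grid in $[0,1]^{k+R}$ to a set of diameter at most $1/(4p)$. Apply Lemma \ref{lem: cellular} to this cubical complex, with the $p$-grid in the target, to get $\widehat\Psi$. Take staircases for $m$ and $W=(0,1)$, and put
\[
\Phi(u,v)=\widehat\Psi\big(u,\zeta_0(v_0),\dots,\zeta_{R-1}(v_{R-1})\big).
\]
By \eqref{eq: stair}, the argument of $\widehat\Psi$ lies in $C_m(u,v)$. Hence $|\Phi(u,v)-\Psi(u,v)|\leq1/p+1/(4p)$. The argument also lies in a cell of dimension at most $\nu_m(u)+\#\{r:v_r\in E_r\}$, and $\nu_m(u)\leq\nu_q(u)$.
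\end{proof}

\section{Mean Assouad dimension and universality of Menger sponge systems}\label{sec: sponges}

\subsection{Definitions and results}
Fix a real number $a\geq0$ and an integer $k>2a$. Put
\[
Q=\Big\lfloor\frac{k+4}{k-2a}\Big\rfloor+1,\qquad\lambda=10Q.
\]
Then $Q\geq2$ and
\begin{equation}\label{eq: Q}
2\Big(a+\frac2Q\Big)<\Big(1-\frac1Q\Big)k.
\end{equation}
For $j\in\N$ we call a number $t\in[0,1]$ \textbf{$j$-free} if $\dist(j!\,t,\Z)>\lambda/j$. No number is $j$-free when $j\leq2\lambda$.

Let $\bb=(b_j)_{j\geq1}$ be a non-increasing sequence in $[0,k]$. The \textbf{Menger sponge system} $\mM(\bb)$ is the set of all $z=(z_{n,c})\in([0,1]^k)^\Z$ such that
\begin{equation}\label{eq: sponge}
\#\{(n,c)\in I\times\{1,\dots,k\}:z_{n,c}\text{ is $j$-free}\}\leq b_j|I|+j\quad\text{for all }j\text{ and all }I.
\end{equation}
In words, every block of length $N$ lies close to the $\lfloor b_jN+j\rfloor$-skeleton of the $j!$-grid, with a tolerance comparable to the mesh of the next grid. The set $\mM(\bb)$ contains $0$ and is shift invariant. It is closed because being $j$-free is an open condition. For the constant sequence we write
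\[
\mM_{k,a}=\mM(a,a,\dots).
\]

\begin{thm}\label{thm: least}
Let $(X,T)$ be a TDS and let $k$ be an integer with $\dim(X,T)<k/2$. The maps $f\in C(X,[0,1]^k)$ for which $f^\Z$ is an embedding and
\[
\madim\big(f^\Z(X),\sigma,\dd\big)\leq\dim(X,T)
\]
are dense in $C(X,[0,1]^k)$.
\end{thm}

\begin{cor}\label{cor: least}
Every TDS has a compatible metric $d$ with $\madim(X,T,d)\leq\dim(X,T)$. If the system has the marker property, or more generally if $\mdim(X,T)=\dim(X,T)$, then for this metric and all $\theta\in(0,1)$,
\[
\mdim(X,T)=\mmdim(X,T,d)=\madim^\theta(X,T,d)=\madim(X,T,d).
\]
In particular, for these systems $\mdim(X,T)$ is the minimum of the mean Assouad dimension over all compatible metrics.
\end{cor}
\begin{proof}
If $\dim(X,T)=\infty$, take any metric. Otherwise pull back $\dd$ by an embedding from Theorem \ref{thm: least}. The remaining statements follow from \eqref{eq: chain} and \eqref{eq: mey}.
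\end{proof}

\begin{thm}\label{thm: universal}
Let $a\geq0$ be real and let $k>2a$ be an integer.
\begin{enumerate}[$(1)$]
\item For all $\theta\in(0,1)$,
\[
\begin{split}
\mdim(\mM_{k,a},\sigma)=\dim(\mM_{k,a},\sigma)&=\mmdim(\mM_{k,a},\sigma,\dd)\\
&=\madim^\theta(\mM_{k,a},\sigma,\dd)=\madim(\mM_{k,a},\sigma,\dd)=a.
\end{split}
\]
\item A TDS embeds into $\mM_{k,a}$ if and only if it is $a$-bounded.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor: universal}
The system $\mM_{k,a}$ contains a copy of every TDS with $\dim(X,T)<a$. In particular it contains every system of mean dimension less than $a$ which is minimal or has the marker property. Moreover, for every TDS,
\[
\dim(X,T)=\inf\{a\geq0:(X,T)\text{ embeds into }\mM_{k,a}\text{ for some }k>2a\}.
\]
\end{cor}
\begin{proof}
Combine Theorem \ref{thm: universal} with Lemma \ref{lem: bounded} and \eqref{eq: mey}. Finite systems have dynamical dimension zero.
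\end{proof}

\subsection{Calculation of the mean Assouad dimension: upper bound}

\begin{prop}\label{prop: upper}
We have $\madim(\mM(\bb),\sigma,\dd)\leq\lim_{j\to\infty}b_j$.
\end{prop}
\begin{proof}
Let $Y_N\subset[0,1]^{kN}$ be the projection of $\mM(\bb)$ to the times $0,\dots,N-1$. By a cube of side $r$ we mean a product of closed intervals of length $r$. Let $n_N(r,\rho)$ be the least $n$ such that the intersection of $Y_N$ with any cube of side $r$ can be covered by $n$ cubes of side $\rho$. Put
\[
\widetilde S(r,\rho)=\limsup_{N\to\infty}\frac1N\log n_N(r,\rho).
\]
Clearly $\widetilde S(r,\rho)\leq\widetilde S(r,r')+\widetilde S(r',\rho)$ and $\widetilde S(r,\rho)\leq k\log\lceil1/\rho\rceil$.

Given $\rho$, choose $L$ with $\sum_{|n|>L}2^{-|n|}\leq\rho/4$. If $|z_n-z'_n|\leq\rho/6$ for $-L\leq n<N+L$, then $\dd_N(z,z')\leq3\rho/4$. A $\dd_N$-ball of radius $r$ projects into a cube of side $2r$. It is therefore covered by $n_N(2r,\rho/6)\lceil6/\rho\rceil^{2kL}$ sets of $\dd_N$-diameter at most $3\rho/4$, which we may enlarge to open sets of diameter at most $\rho$. Thus
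\begin{equation}\label{eq: S tilde}
S(\mM(\bb),r,\rho)\leq\widetilde S(2r,\rho/6).
\end{equation}

\begin{claim}\label{claim: level}
Put $H=k\log(16\lambda)$. If $j>2\lambda$ and $1/(j+1)!\leq\rho\leq r\leq1/j!$, then
\[
\widetilde S(r,\rho)\leq H+b_j\log(r/\rho).
\]
\end{claim}

Assume the claim and fix $J>2\lambda$. If $0<\rho<r\leq1/J!$, cut the interval $[\rho,r]$ at the points $1/j!$. For all pieces except at most two, the ratio of the endpoints exceeds $J$. So there are at most $2+\log(r/\rho)/\log J$ pieces. Summing the claim over them gives
\[
\widetilde S(r,\rho)\leq2H+\Big(b_J+\frac H{\log J}\Big)\log\frac r\rho.
\]
The scales above $1/J!$ contribute at most $k\log J!$. Hence, after adding this constant, the estimate holds for all $0<\rho<r$. By \eqref{eq: S tilde}, the mean Assouad dimension is at most $b_J+H/\log J$. Now let $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim: level}]
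The numbers which are not $j$-free lie in the intervals of radius $\lambda/(j\cdot j!)$ around the points of $(j!)^{-1}\Z$. This radius is less than $1/(2\cdot j!)$, so an interval of length $r$ meets at most two of these intervals. The radius is also at most $2\lambda\rho$. Hence the numbers in an interval of length $r$ which are not $j$-free can be covered by $8\lambda$ intervals of length $\rho$. The whole interval can be covered by at most $2r/\rho\leq8\lambda r/\rho$ such intervals.

Sort the points of $Y_N$ in a given cube of side $r$ by their set of $j$-free coordinates. There are at most $2^{kN}$ such sets, and each has at most $b_jN+j$ elements by \eqref{eq: sponge}. Therefore
\[
n_N(r,\rho)\leq2^{kN}(8\lambda)^{kN}(r/\rho)^{b_jN+j}.\qedhere
\]
\end{proof}

\subsection{Calculation of the mean Assouad dimension: lower bound}
By \eqref{eq: chain}, it is enough to bound the mean dimension from below.

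\begin{prop}\label{prop: lower}
We have $\mdim(\mM_{k,a},\sigma)\geq a$.
\end{prop}
\begin{proof}
Put $e_n=\lfloor a(n+1)\rfloor-\lfloor an\rfloor\leq k$. Since $\sum_{n\in I}e_n\leq a|I|+1$, the system $\mM_{k,a}$ contains every $z$ such that $z_{n,c}=0$ for $c>e_n$. Let the remaining coordinates with $0\leq n<N$ vary, and set all others to zero. This defines a continuous map $([0,1]^{\lfloor aN\rfloor},|\cdot|)\to(\mM_{k,a},\dd_N)$ which does not decrease distances. By \eqref{eq: cube}, $\Widim_{1/2}(\mM_{k,a},\dd_N)\geq\lfloor aN\rfloor$.
\end{proof}

\subsection{Calculation of the dynamical dimension}

\begin{prop}\label{prop: sponge bounded}
The system $\mM_{k,a}$ is $a$-bounded.
\end{prop}
\begin{proof}
Given a cover $\alpha$, let $\eps>0$ be such that every set of $\dd$-diameter less than $\eps$ lies in a member of $\alpha$. Choose $R$ with $\sum_{|n|>R}2^{-|n|}<\eps/4$, and $j>2\lambda$ such that $m=j!>16/\eps$. Take staircases $\zeta_r$, $|r|\leq R$, for $m$ and $W=(\lambda/j,1-\lambda/j)$. The disjoint sets $E_r$ then consist of $j$-free numbers. Define
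\[
\pi:\mM_{k,a}\to[0,1]^{k(2R+1)},\qquad\pi(z)=\big(\zeta_r(z_{r,c})\big)_{|r|\leq R,\ 1\leq c\leq k}.
\]
Cover the target by the open stars of the vertices of the barycentric subdivision of the $m$-grid. Each star has diameter at most $2/m$, and a point $u$ lies in at most $\nu_m(u)+1$ stars. Let $\beta$ be the preimage of this cover under $\pi$.

Two points in a member of $\beta$ differ by at most $4/m$ at the times $|n|\leq R$. So the members of $\beta$ have diameter at most $12/m+\eps/4<\eps$, and $\beta$ refines $\alpha$. By \eqref{eq: stair},
\[
\ord(\beta,\sigma^nz)\leq\#\{(r,c):z_{n+r,c}\in E_r\}.
\]
When we sum over $n\in I$, each coordinate of $z$ is counted at most once. It is counted only if it is $j$-free and its time is within distance $R$ of $I$. By \eqref{eq: sponge}, the sum is at most $a(|I|+2R)+j$.
\end{proof}

Propositions \ref{prop: upper}, \ref{prop: lower} and \ref{prop: sponge bounded}, together with Lemma \ref{lem: bounded}, \eqref{eq: chain} and \eqref{eq: mey}, prove part (1) of Theorem \ref{thm: universal}. Proposition \ref{prop: sponge bounded} also gives the necessity in part (2).

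\subsection{Separating a pair of compact sets}
Let $(X,T)$ be a \textit{TDS}. Let $A,B\subset X$ be compact, and let $g:X\to[0,1]$ be continuous with $g=1$ on $A$ and $g=0$ on $B$. We call $(A,B,g)$ \textbf{admissible} if one of the following holds:
\begin{enumerate}[(i)]
\item the set $U=\{g>0\}$ satisfies $U\cap T^nU=\emptyset$ for $0<n<Q$;
\item $T^{Q!}x=x$ for all $x\in A\cup B$.
\end{enumerate}

\begin{lem}\label{lem: triples}
There is a sequence of admissible triples $(A_t,B_t,g_t)_{t\geq1}$ such that for all $x\neq y$ one of the pairs $(x,y)$, $(y,x)$ lies in some $A_t\times B_t$.
\end{lem}
\begin{proof}
Fix a countable basis of $X$, and let $X_{\mathrm{per}}$ be the set of fixed points of $T^{Q!}$. Let $x\neq y$.

Suppose that $x\notin X_{\mathrm{per}}$. Then $x$ has an open neighbourhood $U$ with $y\notin\overline U$ and $U\cap T^nU=\emptyset$ for $0<n<Q$. Take basic sets $V\ni x$ and $V'\ni y$ with $\overline V\subset U$ and $\overline{V'}\cap U=\emptyset$. Urysohn's lemma gives an admissible triple $(\overline V,\overline{V'},g)$ of type (i). The case $y\notin X_{\mathrm{per}}$ is symmetric.

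If $x,y\in X_{\mathrm{per}}$, take basic sets $V\ni x$ and $V'\ni y$ with disjoint closures. Intersecting the closures with $X_{\mathrm{per}}$ gives a triple of type (ii).

Only countably many pairs $(A,B)$ arise, and we choose one $g$ for each. If there are finitely many, complete the list with copies of $(\emptyset,\emptyset,0)$.
\end{proof}

The next proposition is the main step. It separates $A$ from $B$ using finitely many consecutive scales, and keeps the map thin at each of them.

\begin{prop}\label{prop: round}
Let $0\leq b'\leq b\leq a$, let $(X,T)$ be $b'$-bounded and let $(A,B,g)$ be admissible. Let $j>2\lambda$, and let $f_j:X\to[0,1]^k$ be $(j!,b,j)$-thin. Then there are $J>j$ and continuous maps $f_{j+1},\dots,f_J:X\to\R^k$ such that:
\begin{enumerate}[\upshape(a)]
\item $\|f_i-f_{i-1}\|_\infty\leq\lambda/i!$ for $j<i\leq J$;
\item $f_i$ is $(i!,b,i)$-thin for $j\leq i\leq J$, and $f_J$ is $(J!,b',J)$-thin;
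\item for every $(x,y)\in A\times B$ there are $j<i\leq J$ and $n\in\Z$ with
\[
|f_i(T^nx)-f_i(T^ny)|\geq1/i!.
\]
\end{enumerate}
\end{prop}
\begin{proof}
\textit{Step 1: Rounding $f_j$ and $g$ together.}
Put $q=(j+1)!$. Apply Lemma \ref{lem: orbit rounding} to $(f_j,g):X\to[0,1]^{k+1}$. We get $s\in\N$ and a $(q,b',s)$-thin map $(F,G):X\to[0,1]^k\times[0,1]$. By \eqref{eq: cell}, coordinates lying in $q^{-1}\Z$ are unchanged, and the others move by at most $1/q$. Hence:
\begin{itemize}
\item $F$ is $(j!,b,j)$-thin and $\|F-f_j\|_\infty\leq1/q$;
\item $G=1$ on $A$, $G=0$ on $B$, and $\{G>0\}\subset\{g>0\}$.
\end{itemize}
By \eqref{eq: Q} we can choose a multiple $R$ of $Q!$ so large that
\begin{equation}\label{eq: R}
e:=\Big(a+\frac2Q\Big)R+j+1\quad\text{satisfies}\quad2e<\Big(1-\frac1Q\Big)kR.
\end{equation}
Define $w:X\to[0,1]^R$ by $w(x)=(G(T^{-r}x))_{0\leq r<R}$.

\begin{claim}\label{claim: count}
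Let $p\in\N$, let $\Phi$ be $(p,q)$-tame and put $h(x)=\Phi(F(x),w(x))$. Then $h$ is $(p,b',s+R)$-thin, and
\[
\sum_{0\leq n<R}\nu_p(h(T^nx))\leq e\quad\text{for all }x\in A\cup B.
\]
\end{claim}

The bounds in the claim do not depend on $p$ or $\Phi$. We prove it after completing the construction.

\smallskip
\textit{Step 2: A finite family of codes.}
Call a continuous map $\psi:[0,1]^R\to[0,Q-1]^k$ \textit{good} for $(x,y)\in A\times B$ if
\begin{equation}\label{eq: good}
\big|\psi(w(T^nx))_c-\psi(w(T^ny))_c\big|>\tfrac12
\end{equation}
holds for at least $(1-1/Q)kR$ pairs $(n,c)$ with $0\leq n<R$ and $1\leq c\leq k$.

Every pair $(x,y)\in A\times B$ has a good map. Indeed, for $0\leq n<R$ we have $w(T^nx)\neq w(T^ny)$, since their entries with index $n$ are $G(x)=1$ and $G(y)=0$. To each element of the finite set $\{w(T^nx),w(T^ny):0\leq n<R\}$ assign, independently, a uniformly distributed element of $\{0,\dots,Q-1\}^k$. Each inequality \eqref{eq: good} holds with probability $1-1/Q$. So some assignment satisfies at least $(1-1/Q)kR$ of them, and we extend it to $[0,1]^R$ by Tietze's theorem.

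For fixed $\psi$, being good is an open condition on $(x,y)$. By compactness there are maps $\psi_1,\dots,\psi_L$, $L\geq1$, such that one of them is good for each pair in $A\times B$.

\smallskip
\textit{Step 3: One scale for each code.}
Put $j'=\max\{j+1,s+R\}$ and $J=j'+L$. For $j<i\leq j'$ let $f_i=F$. For $0\leq l\leq L$ put $p_l=(j'+l)!$. The map $\Phi_0(u,v)=u$ is $(p_0,q)$-tame, because $q$ divides $p_0$. For $l=1,\dots,L$, use Lemma \ref{lem: tame} to choose a $(p_l,q)$-tame map $\Phi_l$ with
\begin{equation}\label{eq: Phi}
\Big|\Phi_l(u,v)-\Phi_{l-1}(u,v)-\frac{10}{p_l}\psi_l(v)\Big|\leq\frac2{p_l}\quad\text{for all }(u,v).
\end{equation}
Put $f_{j'+l}(x)=\Phi_l(F(x),w(x))$. For $l=0$ this agrees with $f_{j'}=F$.

For $i\leq j'$, properties (a) and (b) follow from Step 1. For $i>j'$, property (a) follows from \eqref{eq: Phi} and $10(Q-1)+2\leq\lambda$. Property (b) follows from Claim \ref{claim: count} and $s+R\leq j'$.

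To prove (c), let $(x,y)\in A\times B$. Choose $l$ such that $\psi_l$ is good for $(x,y)$, and put $i=j'+l$. Apply Claim \ref{claim: count} to $\Phi_{l-1}$. There are at most $2e$ pairs $(n,c)$, $0\leq n<R$, for which one of the numbers
\[
f_{i-1}(T^nx)_c,\qquad f_{i-1}(T^ny)_c
\]
is not in $p_{l-1}^{-1}\Z$. By \eqref{eq: R}, there is a pair $(n,c)$ for which both numbers are in $p_{l-1}^{-1}\Z$ and \eqref{eq: good} holds for $\psi_l$. Since $p_l=i!=i\,p_{l-1}$, inequality \eqref{eq: Phi} gives
\[
i!\,\big(f_i(T^nx)_c-f_i(T^ny)_c\big)=im+10\Delta+\eta,
\]
where $m\in\Z$, $\frac12<|\Delta|\leq Q-1$ and $|\eta|\leq4$. If $m=0$, the right side has absolute value at least $5-4=1$. If $m\neq0$, its absolute value is at least $i-10(Q-1)-4\geq1$, because $i>10Q$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim: count}]
The entry of $w(T^nx)$ with index $r$ is $G(T^{n-r}x)$. For a fixed $t\in\Z$, the number $G(T^tx)$ lies in at most one of the sets $E_r$ associated with $\Phi$, and in none if it belongs to $q^{-1}\Z$. Let $I'$ be the interval $I$ extended by $R-1$ integers to the left. Then
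\begin{equation}\label{eq: count}
\sum_{n\in I}\nu_p(h(T^nx))\leq\sum_{n\in I}\nu_q(F(T^nx))+\sum_{t\in I'}\nu_q(G(T^tx)).
\end{equation}
As $(F,G)$ is $(q,b',s)$-thin, the right side is at most $b'|I|+s+R$. This proves the first assertion. For the second we distinguish the two types of admissible triples.

\textit{Case 1: type} (i). Take $I=\{0,\dots,R-1\}$ in \eqref{eq: count}. The first sum on the right is at most $bR+j\leq aR+j$, because $F$ is $(j!,b,j)$-thin. Distinct visits of an orbit to $\{G>0\}$ are at least $Q$ steps apart, and $|I'|<2R$. So the second sum is at most $2R/Q+1$.

\textit{Case 2: type} (ii). For $x\in A\cup B$ we have $T^Rx=x$. Apply the first assertion to $I=\{0,\dots,mR-1\}$, divide by $m$ and let $m\to\infty$. This gives $\sum_{0\leq n<R}\nu_p(h(T^nx))\leq b'R\leq e$.
\end{proof}

\subsection{Construction of the embeddings}

\begin{prop}\label{prop: limit}
Let $a\geq a_0\geq a_1\geq\dots\geq0$, and let $(X,T)$ be $a_t$-bounded for every $t$. Let $j_0>2\lambda$, and let $f_{j_0}$ be a $(j_0!,a_0,j_0)$-thin map with values in $[1/j_0!,1-1/j_0!]^k$. Then there is $f\in C(X,[0,1]^k)$ with $\|f-f_{j_0}\|_\infty\leq1/j_0!$ such that $f^\Z$ embeds $X$ into $\mM(\bb)$. Here $\bb$ is a non-increasing sequence with $b_j=k$ for $j<j_0$, $b_j\leq a$ for $j\geq j_0$, and $\lim_jb_j=\lim_ta_t$.
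\end{prop}
\begin{proof}
Take the triples from Lemma \ref{lem: triples}. For $t=1,2,\dots$ apply Proposition \ref{prop: round} with $j=j_{t-1}$, $b=a_{t-1}$, $b'=a_t$ and the $t$-th triple, and call the resulting index $j_t$. Since $\sum_{i>j}1/i!<1/(j\cdot j!)$, property (a) gives
\begin{equation}\label{eq: tail}
\|f_i-f_j\|_\infty\leq\frac{\lambda}{j\cdot j!}<\frac1{2\cdot j!}\quad\text{for }i\geq j\geq j_0,
\end{equation}
as far as the maps are defined. With $j=j_0$ this shows that they take values in $[0,1]^k$, so the induction continues. The maps $f_i$ converge uniformly to a map $f$, and \eqref{eq: tail} holds with $f$ in place of $f_i$.

Put $b_j=k$ for $j<j_0$ and $b_j=a_{t-1}$ for $j_{t-1}\leq j<j_t$. For $j<j_0$ condition \eqref{eq: sponge} is automatic. For $j\geq j_0$ the map $f_j$ is $(j!,b_j,j)$-thin by (b). If $f_j(x)_c\in(j!)^{-1}\Z$, then $f(x)_c$ is not $j$-free by \eqref{eq: tail}. Hence $f^\Z(X)\subset\mM(\bb)$.

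Finally let $x\neq y$. By Lemma \ref{lem: triples} and (c), there are $i>j_0$ and $n$ with $|f_i(T^nx)-f_i(T^ny)|\geq1/i!$. By \eqref{eq: tail} we have $\|f-f_i\|_\infty<1/(2\cdot i!)$, so $f(T^nx)\neq f(T^ny)$. Thus $f^\Z$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: universal}]
Only the sufficiency in part (2) remains. Let $(X,T)$ be $a$-bounded. Apply Proposition \ref{prop: limit} with $a_t=a$ for all $t$, with $j_0=2\lambda+1$, and with the constant map $f_{j_0}=(\frac12,\dots,\frac12)$. No number is $j$-free for $j<j_0$, so $\mM(\bb)\subset\mM_{k,a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: least}]
Choose $a$ with $\dim(X,T)<a<k/2$, and a strictly decreasing sequence $a=a_0>a_1>\cdots$ converging to $\dim(X,T)$. By Lemma \ref{lem: bounded}, the system is $a_t$-bounded for every $t$.

Let $h_0\in C(X,[0,1]^k)$ and $0<\eps<1/4$. Truncating the coordinates gives a map $h:X\to[2\eps,1-2\eps]^k$ within $2\eps$ of $h_0$. Choose $m$ with $1/m!\leq\eps$. Lemma \ref{lem: orbit rounding} gives $s\in\N$ and an $(m!,a,s)$-thin map $h':X\to[\eps,1-\eps]^k$ within $\eps$ of $h$. Apply Proposition \ref{prop: limit} with $j_0=\max\{m,s,2\lambda+1\}$ and $f_{j_0}=h'$. The resulting map $f$ is within $4\eps$ of $h_0$, and $f^\Z$ is an embedding into $\mM(\bb)$. By Proposition \ref{prop: upper},
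\[
\madim(f^\Z(X),\sigma,\dd)\leq\madim(\mM(\bb),\sigma,\dd)\leq\lim_{j\to\infty}b_j=\dim(X,T).\qedhere
\]
\end{proof}

\section{On the sharpness of the assumptions}\label{sec: sharp}

The condition $\dim(X,T)<k/2$ in Theorem \ref{thm: least} cannot be weakened, since by \cite{LT14} there is a minimal system of mean dimension $k/2$ which does not embed into $([0,1]^k)^\Z$.

The classical $n$-dimensional Menger compactum contains all compacta of dimension exactly $n$, whereas Corollary \ref{cor: universal} requires a strict inequality. We now show that no other choice of target removes this requirement. The result is an analogue of Serafin's theorem that there is no universal zero entropy system \cite{Ser13}. The proof is the block construction of \cite[Proposition 3.5]{LW00}, with block lengths adapted to the target.

\begin{thm}\label{thm: critical}
Let $0\leq a<\infty$, and let $(Y,T)$ be a TDS with $\mdim(Y,T)\leq a$. Then there is an infinite minimal system of mean dimension at most $a$ which does not embed into $(Y,T)$.
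\end{thm}
\begin{proof}
Fix a compatible metric $d$ on $Y$ and an integer $k>a$. We construct sets of words $B_n\subset([0,1]^k)^{N_n}$. In $B_n$, exactly $D_n$ of the $kN_n$ real coordinates range independently over $[0,1]$, and the others have prescribed values. We require $p_n:=D_n/N_n>a$ and, for $n\geq1$,
\begin{equation}\label{eq: adapted}
p_n<a+\frac1n,\qquad\Widim_{1/n}(Y,d_{N_n})<D_n.
\end{equation}

Start with $N_0=1$ and $B_0=[0,1]^k$. Given $B_n$, choose a rational $\kappa\in(0,1)$ with $a<\kappa p_n<a+1/(n+1)$. Take large integers $u,v\geq2$ with $u/(u+v)=\kappa$. Let $\omega_n$ be a concatenation of $v$ words from $B_n$ such that every element of $B_n\times B_n$ is within $1/(n+1)$, in the maximum norm, of two consecutive words in $\omega_n$. Put $B_{n+1}=B_n^u\times\{\omega_n\}$. Then $N_{n+1}=(u+v)N_n$ and $p_{n+1}=\kappa p_n$. The word $\omega_n$ exists when $v$ is large. Since $p_{n+1}>a\geq\mdim(Y,T)$ does not depend on the size of $u+v$, the second inequality in \eqref{eq: adapted} holds for $n+1$ when $u+v$ is large.

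Let $X_n$ consist of all shifts of bi-infinite concatenations of words from $B_n$. These are decreasing non-empty closed invariant sets. Put $X=\bigcap_nX_n$. Every subword of length at most $N_n$ of a point of $X$ is within $1/(n+1)$ of a subword of $\omega_n$, and $\omega_n$ occurs in every point of $X$. Hence $X$ is minimal. The words of length $N$ in $X_n$ form a union of at most $N_n$ coordinate cubes, each of dimension at most $p_nN+2D_n$. So $\ummdim(X_n,\sigma,\dd)\leq p_n$, and $\mdim(X,\sigma)\leq a$ by \eqref{eq: chain} and \eqref{eq: adapted}.

For each $n$ there is a continuous map $\iota_n:B_n\to X$ such that $\iota_n(\xi)$ reads $\xi$ at the times $0,\dots,N_n-1$. Indeed, make $\xi$ the second block of a word in $B_{n+1}$ whose other blocks are fixed. Make this word the second block of a word in $B_{n+2}$ whose other blocks are fixed, and continue. The words grow in both directions and define a point of $X$. In particular $X$ is infinite.

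Suppose that $\varphi:X\to Y$ is an embedding. By compactness there is $n\geq1$ such that $d(\varphi(z),\varphi(z'))<1/n$ implies $|z_0-z_0'|\leq1/2$. By \eqref{eq: adapted}, there is a continuous map from $Y$ to a polyhedron of dimension less than $D_n$ whose fibres have $d_{N_n}$-diameter less than $1/n$. Its composition with $\varphi\circ\iota_n$ is a map on the $D_n$-dimensional cube $B_n$ whose fibres have diameter at most $1/2$. This contradicts \eqref{eq: cube}.
\end{proof}

\begin{rem}
The equality in Corollary \ref{cor: least} needs some hypothesis. Liu, Wang and Wu \cite{LWW26} constructed aperiodic systems of mean dimension zero whose lower metric mean dimension is infinite for every compatible metric. By \eqref{eq: chain}, so is their mean Assouad dimension. For a general system, the infimum of the mean Assouad dimension lies between the least metric mean dimension found in \cite{LWW26} and $\dim(X,T)$. It can be smaller than $\dim(X,T)$, as the identity map of $[0,1]$ shows. We do not know whether it always equals the least metric mean dimension.
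\end{rem}

\begin{rem}
Our embeddings come with no modulus of continuity with respect to a metric given in advance. Finite mean Assouad dimension does not by itself give a bi-H\"older embedding into a cubical shift. For example, equip the dyadic odometer with the metric $d(x,y)=1/n$, where $n\geq1$ is the position of the first digit in which $x$ and $y$ differ. The odometer is an isometry, so its mean Assouad dimension is zero. However, $\log N_d(X,\eps)$ has order $1/\eps$, while $\log N_{\dd}(([0,1]^k)^\Z,\eps)=O(\log^2(1/\eps))$. So no embedding has a H\"older inverse.
\end{rem}

\end{document}
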